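\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{A short proof of multiplicity one\\ for special orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $F$ is a non-archimedean local field of characteristic $0$. A quadratic space is a finite-dimensional $F$-vector space with a nondegenerate symmetric bilinear form $\la\,,\ra$. Consider a quadratic space $W$ which is the orthogonal sum of a subspace $V$ and a line $Fe$. Write $M=O(W)$, $M^0=SO(W)$, $G=O(V)$ and $G^0=SO(V)$ for the groups of $F$-points, and view $G$ as the stabilizer of $e$ in $M$. This note gives a short proof of the following result.

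\ass{Theorem 1}{For all irreducible admissible representations $\pi$ of $M^0$ and $\rho$ of $G^0$, the space $\Hom_{G^0}(\pi,\rho)$ has dimension at most $1$.}

The theorem is due to Waldspurger [W], who adapted the proof of Aizenbud, Gourevitch, Rallis and Schiffmann [AGRS] for full orthogonal groups. His argument descends to centralizers of semisimple elements, so it needs the theorems of [AGRS] for general linear and unitary groups over extensions of $F$. It then separates cases according to $\dim V$ modulo $4$ and goes through the types of nilpotent blocks. Mezer's proof [M], which also covers odd characteristic, relies on the general linear case and on a classification of blocks.

The proof below is a single induction on quadratic spaces over $F$, and it assumes no other multiplicity one theorem. One argument about ideals in a commutative algebra handles all invertible elements of the Lie algebra (Lemma 4) and replaces the general linear and unitary theories. One inequality handles all nilpotent elements, in every dimension (Lemma 5).

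Several ideas are borrowed. The reduction to distributions, Lemma 2, and the device of moving a point of the support along a line come from [AGRS]. The determinant condition comes from [W]. Lemmas 1 and 3, which let one work on orbits that are not nilpotent, follow [M]. The finite differences in Lemma 4 are those of Sun and Zhu [SZ2]; we reprove the special case that we need. Degrees of homogeneity on nilpotent orbits are compared in [JR] and [SZ1], and Lemma 5 adapts that method.

\bigskip

For a locally compact, totally disconnected space $Y$, let $\cS(Y)$ be the space of locally constant, compactly supported complex functions, and $\cS'(Y)$ the dual space of distributions. Distributions on a closed subset of $Y$ are identified with distributions on $Y$ supported in that subset. Choose $\delta\in G$ with $\delta^2=1$ and $\det\delta=(-1)^{[\dim W/2]}$, and put $\sigma(m)=\delta m^{-1}\delta$ for $m\in M^0$.

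\ass{Theorem 1'}{A distribution on $M^0$ which is invariant under conjugation by $G^0$ is fixed by $\sigma$.}

We first deduce Theorem 1. The Gelfand--Kazhdan criterion ([AGRS], Corollary 1.1) applies to a unimodular group and a closed unimodular subgroup, given an anti-involution which preserves the subgroup and fixes every distribution invariant under conjugation by it. For $M^0$, $G^0$ and $\sigma$, its conclusion is
$$\dim\Hom_{G^0}(\pi,\rho)\cdot\dim\Hom_{G^0}(\pi^*,\rho^*)\leq 1,$$
where $*$ denotes the contragredient. The characters of $\pi$ and of $\rho$ are both $G^0$-invariant distributions on $M^0$, so $\sigma$ fixes them. An irreducible admissible representation is determined by its character. Hence $\pi^*$ and $\rho^*$ are isomorphic to the conjugates of $\pi$ and $\rho$ by $\delta$, and the two factors above are equal. $\square$

\bigskip

Now let $V$ be any quadratic space, $d$ its dimension and $\g$ the Lie algebra of $G^0$. Put
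$$H=H(V)=\{(g,\epsilon)\in G\times\{\pm1\}:\ \det g=\epsilon^{[d/2]}\}.$$
This is the group $\bar G$ of [W], with $g$ replaced by $\epsilon g$. The element $(g,\epsilon)$ acts on $G^0$, $\g$ and $V$ by
$$x\mapsto gx^{\epsilon}g^{-1},\qquad X\mapsto\epsilon gXg^{-1},\qquad v\mapsto gv.$$
The character $\chi(g,\epsilon)=\epsilon$ is nontrivial and has kernel $G^0$. If $H$ acts on $Y$, we write $\cE(Y)$ for the space $\cS'(Y)^{H,\chi}$ of distributions transforming by $\chi$. It is zero exactly when every $G^0$-invariant distribution on $Y$ is $H$-invariant.

We shall use three standard tools. Fourier transforms on a quadratic space are taken with respect to its form and a fixed nontrivial additive character $\psi$ of $F$.

\medskip\noindent
{\it Localization} ([B], 1.4). If $p:Y\to B$ is continuous and $H$-invariant, and $\cE(p^{-1}(b))=0$ for every $b\in B$, then $\cE(Y)=0$.

\medskip\noindent
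{\it Frobenius descent} ([B], 1.5). Let $p:Y\to B$ be continuous and $H$-equivariant, where $B$ is the orbit of a point $b$ with unimodular stabilizer $H_b$. There is a bijection between the $T\in\cE(Y)$ and the $S\in\cS'(p^{-1}(b))^{H_b,\chi}$, given by
$$(1)\qquad T(f)=\int_B\Phi_f,\qquad \Phi_f(hb)=\chi(h)\,S\big(y\mapsto f(hy)\big),$$
for an invariant measure on $B$. Moreover $\supp\,S=p^{-1}(b)\cap\supp\,T$.

\medskip\noindent
{\it Homogeneity.} Let $E$ be a quadratic space, and put $f_s(x)=f(sx)$ for $s\in F^\times$. If $T\in\cS'(E)$ and its Fourier transform are supported in the isotropic cone, then
$$(2)\qquad T(f_s)=\omega(s)\,|s|^{-\dim E/2}\,T(f),$$
where $\omega(s)$ has modulus $1$ and is independent of $T$ and $f$. Indeed, in the Weil representation [We] of the metaplectic cover of $SL_2(F)$ on $\cS(E)$, the two standard unipotent subgroups act by multiplication by the functions $\psi(a\la x,x\ra)$ and by the Fourier conjugates of these operators. So they fix $T$. They generate $SL_2(F)$, and $\mathrm{diag}(s,s^{-1})$ acts by $f\mapsto|s|^{\dim E/2}f_s$ up to a scalar of modulus $1$.

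\ass{Proposition}{For every quadratic space $V$, one has $\cE(\g\times V)=0$ and $\cE(G^0\times V)=0$.}

This implies Theorem 1'. We may assume $\dim W\geq2$. By Witt's theorem the closed set $B=\{w\in W:\la w,w\ra=\la e,e\ra\}$ is one orbit of $H(W)$. The stabilizer of $e$ is generated by $G^0$ and $(\delta,-1)$, and the latter acts on $M^0$ as $\sigma$. The Proposition for $W$ gives $\cE(M^0\times B)=0$, and Frobenius descent along $M^0\times B\to B$ gives the result. $\square$

\bigskip

It remains to prove the Proposition. Let $A(d)$ be the assertion that $\cE(\g\times V)=0$ for all quadratic spaces of dimension $d$. The characteristic polynomial is $H$-invariant on $\g$ and on $G^0$. We denote its fibers over a polynomial $P$ by $\g_P$ and $G^0_P$.

\ass{Lemma 1}{Take either $Y=\g_P$ and $\zeta=0$, or $Y=G^0_P$ and $\zeta=-1$. Let $m$ be the multiplicity of $\zeta$ as a root of $P$. If $A(m)$ and $A(d-m)$ hold, then $\cE(Y\times V)=0$.}

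Proof. For $y\in Y$, the space $V$ is the orthogonal sum of the kernel $V_1$ and the image $V_2$ of $(y-\zeta)^m$, and $\dim V_1=m$. In the first case $d-m$ is even, because $y$ is skew and invertible on $V_2$. In the second case $m$ is even, because $\det y=(-1)^m$. In both cases $[m/2]+[(d-m)/2]=[d/2]$.

The projector onto $V_1$ is a polynomial in $y$ which depends only on $P$. So $(y,v)\mapsto V_1$ is a continuous equivariant map to the space of nondegenerate subspaces of dimension $m$. By Witt's theorem the orbits in that space are open, and we may apply Frobenius descent over each of them. Fix $V_1$ and choose $(g_i,-1)\in H(V_i)$ for $i=1,2$. The stabilizer of $V_1$ contains $G_1^0\times G_2^0$ with finite index. By the equality above, it also contains $h=(g_1\oplus g_2,-1)$. It is enough to show that $h$ fixes every $G_1^0\times G_2^0$-invariant distribution on the fiber over $V_1$.

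This fiber embeds, equivariantly for $H(V_1)\times H(V_2)$, as a closed subset of
$$(\g_1\times V_1)\times(\g_2\times V_2).$$
In the first case, send $y$ to its two restrictions. In the second, send it to $c(-y|_{V_1})$ and $c(y|_{V_2})$, where $c(x)=(1-x)(1+x)^{-1}$ is the Cayley transform. The latter satisfies $c(x^{-1})=-c(x)$ and identifies the relevant fibers of the characteristic polynomial. Let $T$ be a $G_1^0\times G_2^0$-invariant distribution on the product. Apply the hypothesis to $T(f_1\otimes f_2)$, first as a function of $f_1$ and then of $f_2$. This shows that $(g_1,-1)$ and $(g_2,-1)$ fix $T$, hence so does $h$. $\square$

\medskip

By Lemma 1 and localization, the Proposition follows once $A(d)$ is known for all $d$. For $d\leq1$ the element $(1,-1)$ of $H$ acts trivially on $\g\times V$, so $A(d)$ holds. From now on $d\geq2$, and we assume $A(n)$ for all $n<d$.

\ass{Lemma 2}{If $(X,v)$ is in the support of an element of $\cE(\g\times V)$, then $\la v,v\ra=0$.}

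Proof. Localize along $\la v,v\ra$ and apply Frobenius descent over each quadric $\la v,v\ra=a\neq0$. We are reduced to proving $\cS'(\g)^{H_v,\chi}=0$ for an anisotropic vector $v$. Put $V'=v^\perp$. The group $H_v$ consists of the $(g',\epsilon)$ with $g'\in O(V')$ and $\det g'=\epsilon^{[d/2]}$. Since $[d/2]+[(d-1)/2]=d-1$, the map $(g',\epsilon)\mapsto(\epsilon g',\epsilon)$ is an isomorphism of $H_v$ onto $H(V')$. Let $X'$ be the block of $X$ in $\mathrm{End}(V')$. Then $X\mapsto(X',Xv)$ is an isomorphism $\g\simeq\g'\times V'$, equivariant for these two groups. Now use $A(d-1)$. $\square$

\medskip

Recall that $\g_P$ is a finite union of $H$-orbits. The orbit of $X$ is a locally closed analytic submanifold with tangent space $[\g,X]$ at $X$, and its boundary consists of orbits of smaller dimension. It has the symplectic form $([A,X],[B,X])\mapsto\tr(X[A,B])$, hence an invariant measure, so $H_X$ is unimodular.

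Suppose that $\cE(\g_P\times V)\neq0$, and let $\Sigma$ be the union of the supports of all its elements. Among the orbits meeting the projection of $\Sigma$ to $\g_P$, choose one of maximal dimension, say $\cO$. Let $Y$ be the union of the orbits in $\g_P$ of dimension at most $\dim\cO$. Then $Y$ is closed, $\cO$ is open in $Y$, and $\Sigma\subset Y\times V$. So every element of $\cE(\g_P\times V)$ can be restricted to $\cO\times V$. Fix one, $T$, whose restriction is not zero, and fix $X\in\cO$. By Frobenius descent this restriction corresponds to a nonzero $S\in\cS'(V)^{H_X,\chi}$. Put
$$Q(X)=\{v\in V:\ \la ZXv,v\ra=0\ \text{ for all } Z\in\mathrm{End}(V)\text{ commuting with }X\}.$$

\ass{Lemma 3}{Both $S$ and its Fourier transform $\hat S$ are supported in $Q(X)$.}

Proof. Let $k\geq1$. For all but finitely many $\lambda\in F$, the polynomial $1+\lambda t^{2k}$ is prime to $P$. The map $(\xi,v)\mapsto(\xi,v+\lambda\xi^{2k}v)$ is then a homeomorphism of $\g_P\times V$ commuting with $H$, so it preserves $\Sigma$. By Lemma 2, if $(\xi,v)\in\Sigma$, the vector $v+\lambda\xi^{2k}v$ is isotropic for infinitely many $\lambda$. Therefore $\la\xi^{2k}v,v\ra=0$. The odd powers of $\xi$ are skew. It follows that $\Sigma$ lies in the closed set
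$$C=\{(\xi,v)\in\g_P\times V:\ F[\xi]v\text{ is totally isotropic}\}.$$

For $(\xi,v)\in C$, define $N=N_{\xi,v}\in\g$ by
$$Nw=\la w,v\ra\,\xi v-\la w,\xi v\ra\,v.$$
It kills $L=F[\xi]v$ and has image in $L$. So $\xi+\lambda N$ and $\xi$ agree on $L$ and on $V/L$. Consequently $(\xi+\lambda N,v)$ lies in $C$ and defines the same $N$. The maps $(\xi,v)\mapsto(\xi+\lambda N_{\xi,v},v)$ thus form a one-parameter group of homeomorphisms of $C$. They commute with $H$, so they preserve $\Sigma$.

Now let $(X,v)\in\Sigma$ and $N=N_{X,v}$. The line $X+FN$ lies in $Y$, hence in $\cO$ near $X$. Therefore $N\in[\g,X]$, and for every $Z$ commuting with $X$ we get
$$0=\tr(ZN)=2\la ZXv,v\ra.$$
So $v\in Q(X)$, which proves the assertion for $S$. The partial Fourier transform of $T$ along $V$ also belongs to $\cE(\g_P\times V)$, and by (1) it corresponds to $\hat S$. The assertion for $\hat S$ follows. $\square$

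\ass{Lemma 4}{If $P(0)\neq0$, then $\cE(\g_P\times V)=0$.}

Proof. Suppose not, and take $X$ and $S$ as above. Then $X$ is invertible.

We first write $V$ as an orthogonal sum of cyclic subspaces. The primary components of the self-adjoint operator $X^2$ are mutually orthogonal and stable under $X$. Consider one of them, on which $X^2$ has minimal polynomial $r^n$ with $r$ irreducible, and choose $w$ in it with $\la r(X^2)^{n-1}w,w\ra\neq0$. The form $(a,b)\mapsto\la a(X)w,b(X)w\ra$ on $F[t]$ is invariant under $t\mapsto-t$. Its radical is an ideal, stable under $t\mapsto-t$, which contains $r(t^2)^n$ but not $r(t^2)^{n-1}$. As $r(0)\neq0$, the monic generator of this ideal is even, so it is $r(t^2)^n$. Hence $F[X]w$ is nondegenerate and isomorphic to $F[t]/(r(t^2)^n)$. Continue in its orthogonal complement.

In this way we identify $V$ with a commutative algebra
$$R=\prod_iF[t]/(r_i(t^2)^{n_i}),$$
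on which $X$ is multiplication by the unit $t$. Let $z\mapsto\bar z$ be the involution of $R$ induced by $t\mapsto-t$. The adjoint of multiplication by $z$ is multiplication by $\bar z$. The involution itself is an isometry $g$, with $gXg^{-1}=-X$. Computing in the basis of powers of $t$ gives $\det g=(-1)^{d/2}$. Thus $(g,-1)\in H_X$, and $g$ sends $S$ to $-S$.

The algebra $R$ is a product of local algebras, each having a finite chain of ideals. In particular it has finitely many ideals. If $v\in Q(X)$, the ideal $Rv$ is totally isotropic: take $Z=\bar bat^{-1}$ to get $\la av,bv\ra=0$. So $S$ and $\hat S$ are supported in the union of the totally isotropic ideals.

Let $\Lambda$ be the union of the ideals $Rv$ for $v\in\supp\,S$, let $I$ be maximal among them, and let $\Omega$ be the set of generators of $I$. A point of $\Omega$ belongs to none of the other ideals making up $\Lambda$, so $\Omega$ is open in $\Lambda$ as well as in $I$. We claim:
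$$(3)\qquad S|_\Omega\ \text{ is a nonzero multiple of the Haar measure of } I.$$

Let $J_1,\dots,J_l$ be the totally isotropic ideals other than $I$. Write $\tau_a$ for the translation of distributions which moves supports by $-a$. Let $v$ and $v+a_0$ be two points of $\Omega$, so that $a_0\in I\subset I^\perp$. Let $a_i\in J_i^\perp$ for $1\leq i\leq l$. The locally constant function $\prod_{i=0}^l(\psi(\pm\la a_i,\cdot\ra)-1)$ vanishes on the support of $\hat S$. Therefore $\prod_{i=0}^l(\tau_{a_i}-1)S=0$, that is,
$$(4)\qquad\sum_{K\subset\{1,\dots,l\}}(-1)^{|K|}\,\tau_{a_K}(\tau_{a_0}S-S)=0,\qquad a_K=\sum_{i\in K}a_i.$$

We can choose $a_1,\dots,a_l$ so that $v+a_K$ and $v+a_0+a_K$ lie outside $\Lambda$ for all $K\neq\emptyset$. To see this, fix $w\in\{v,v+a_0\}$, a nonempty $K$, and one of the ideals $J$ making up $\Lambda$. The condition $w+a_K\in J$ defines an affine subspace of $\prod_iJ_i^\perp$, possibly empty. If it were the whole space, we would have $w\in J$, so $J=I$, and also $J_i^\perp\subset I$ for $i\in K$. This would give
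$$J_i\subset J_i^\perp\subset I\subset I^\perp\subset J_i,$$
contrary to $J_i\neq I$. As $F$ is infinite, finitely many proper affine subspaces cannot cover $\prod_iJ_i^\perp$, so the choice is possible.

With this choice, all the terms of (4) with $K\neq\emptyset$ vanish near $v$. Hence $\tau_{a_0}S=S$ near $v$. Since $v$ and $v+a_0$ were arbitrary in $\Omega$, the distribution $S|_\Omega$ gives equal masses to any two cosets of a lattice of $I$ that are contained in $\Omega$. It is not zero, because $\Omega$ meets $\supp\,S$. This proves (3).

For $z\in R^\times$, multiplication by $z/\bar z$ is an element of $G^0$ commuting with $X$. It preserves $S$ and $\Omega$, and so by (3) it preserves the Haar measure of $I$. Thus
$$|\det(z|_I)|=|\det(\bar z|_I)|=|\det(z|_{\bar I})|.$$
Take $z=1-\eta+s\eta$, where $\eta$ is a primitive idempotent and $s$ is a uniformizer of $F$. We get $\dim\eta I=\dim\eta\bar I$. The ideals of $\eta R$ form a chain, so $\eta I=\eta\bar I$ for every $\eta$, and $I=\bar I$. But then the involution $g$ preserves $\Omega$ and the Haar measure of $I$, while it sends $S$ to $-S$. This contradicts (3). $\square$

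\medskip

Lemma 1, the induction hypothesis and Lemma 4 show that $\cE(\g_P\times V)=0$ for all $P\neq t^d$. Let $\cN=\g_{t^d}$ be the nilpotent cone. Localization on the complement of $\cN\times V$ gives
$$(5)\qquad\cE(\g\times V)=\cE(\cN\times V).$$

\ass{Lemma 5}{One has $\cE(\cN\times V)=0$.}

Proof. Suppose not, and take $\cO$, $X$, $T$ and $S$ as before Lemma 3, with $P=t^d$. We compute in two ways the effect on $T$ of dilations of $\g$. For $f\in\cS(\g\times V)$, put $f_s(\xi,v)=f(s\xi,v)$.

The form $\tr(\xi\xi')$ on $\g$ is nondegenerate and $H$-invariant, and nilpotent elements are isotropic for it. The partial Fourier transform along $\g$ preserves $\cE(\g\times V)$. By (5), both $T$ and its transform are supported in $\cN\times V$. So (2), applied in the variable $\xi$, gives
$$(6)\qquad|T(f_{s^2})|=|s|^{-\dim\g}\,|T(f)|.$$

For the second computation, use the Jacobson--Morozov theorem to include $X$ in an $\mathfrak{sl}_2$-triple of $\g$. Let $V=\bigoplus_jV(j)$ be the weight decomposition, and let $\gamma(s)\in G^0$ act on $V(j)$ by $s^j$. Then $\gamma(s)X\gamma(s)^{-1}=s^2X$. Put $V^+=\bigoplus_{j>0}V(j)$, so that $(V^+)^\perp=V(0)\oplus V^+$. We show that
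$$(7)\qquad Q(X)\subset(V^+)^\perp.$$

An irreducible $\mathfrak{sl}_2$-module of dimension $n$ has a basis $u,Xu,\dots,X^{n-1}u$, in which $X^ku$ has weight $2k-n+1$. Hence $V^+$ is spanned by vectors $X^ku$ with $k\geq1$ and $X^{2k}u=0$. Suppose that $v$ is not orthogonal to such a vector. Put $c_i=\la v,X^iu\ra$. After increasing $k$, we may assume that $c_k\neq0$ and $c_i=0$ for $i>k$. Define
$$Zw=\sum_{i+j=2k-1}\la X^iw,u\ra\,X^ju\qquad(i,j\geq0).$$
Then $(ZX-XZ)w=\la X^{2k}w,u\ra u-\la w,u\ra X^{2k}u=0$, whereas
$$\la ZXv,v\ra=\sum_{i=1}^{2k}(-1)^ic_ic_{2k-i}=(-1)^kc_k^2\neq0.$$
So $v\notin Q(X)$, which proves (7).

By Lemma 3 and (7), the distribution $S$ is supported in $V(0)\oplus V^+$. So is $\hat S$, which means that $S$ is invariant under translation by $V^+$. Thus $S$ is the tensor product of a distribution on $V(0)$ and a Haar measure on $V^+$. In particular, for $\phi\in\cS(V)$,
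$$S(\phi\circ\gamma(s))=|s|^{-\kappa}S(\phi),\qquad\kappa=\sum_{j>0}j\dim V(j)\geq0.$$

Choose $f$ with $T(f)\neq0$ whose restriction to $Y\times V$ is supported in $\cO\times V$. The sets $Y$ and $\cO$ are stable under multiplication by $s^2$, so (1) applies to both $f$ and $f_{s^2}$. If $\xi=hX$ with $h\in H$, then $s^2\xi=h\gamma(s)X$, and therefore
$$\Phi_f(s^2\xi)=\chi(h)\,S\big(v\mapsto f(s^2\xi,h\gamma(s)v)\big)=|s|^{-\kappa}\,\Phi_{f_{s^2}}(\xi).$$
Multiplication by $s^2$ scales the symplectic form of $\cO$ by $s^2$, hence its invariant measure by $|s|^{\dim\cO}$. Integrating over $\cO$, we obtain
$$T(f_{s^2})=|s|^{\kappa-\dim\cO}\,T(f).$$
Comparison with (6) gives $\dim\g=\dim\cO-\kappa\leq\dim\cO$. But $\g\neq0$ since $d\geq2$, so $X$ has a nonzero centralizer in $\g$ and $\dim\cO<\dim\g$. This is a contradiction. $\square$

\medskip

Lemma 5 and (5) give $A(d)$. The induction is complete, and the Proposition and Theorems 1' and 1 are proved.

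\medskip

{\bf Remark.} The computation in Lemma 5 never requires an element of $H_X$ on which $\chi$ equals $-1$. This is why no normal form for nilpotent elements of $\g$ is needed, and why the residue of $d$ modulo $4$ plays no part.

\bigskip

{\bf References}

\medskip

[AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann: {\it Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434; arXiv:0709.4215.

[B] J. Bernstein: {\it $P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-archimedean case)}, Lecture Notes in Math. 1041, Springer (1984), 50--102.

[JR] H. Jacquet, S. Rallis: {\it Uniqueness of linear periods}, Compositio Math. 102 (1996), 65--123.

[M] D. Mezer: {\it Multiplicity one theorems over positive characteristic}, arXiv:2010.16112.

[SZ1] B. Sun, C.-B. Zhu: {\it Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012), 23--44.

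[SZ2] B. Sun, C.-B. Zhu: {\it Fourier transform and rigidity of certain distributions}, arXiv:1010.2342.

[W] J.-L. Waldspurger: {\it Une variante d'un r\'esultat de Aizenbud, Gourevitch, Rallis et Schiffmann}, in {\it Sur les conjectures de Gross et Prasad I}, Ast\'erisque 346 (2012).

[We] A. Weil: {\it Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\end{document}
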